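\documentclass[aps,preprintnumbers]{revtex4}
\usepackage{amsmath}

\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{An Upper Bound on the Scale of Chiral Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scale $\Lambda$ at which the effective theory of
pseudoscalar and vector mesons fails at leading order in $1/N_c$.
This scale has been identified with the scale of chiral symmetry
breaking and computed in the chiral constituent quark model. We bound
it without a model. In the chiral limit, unitarity, crossing, Regge
behavior and the chiral anomaly imply
$M\Lambda\leq 600\pi^2(F^2/N_c)\sqrt{\ln(\Lambda/M)}$ whenever
$\Lambda\geq2M$, where $M$ is the vector meson mass and $F$ the pion
decay constant. The best earlier anomaly bound restricts $M$, but
leaves $\Lambda$ free if $N_cM^2\leq16\pi^2F^2$. For the central
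lattice value of $F/M$, an auxiliary inequality gives $\Lambda<8M$.
\end{abstract}

\maketitle

Spontaneous breaking of chiral symmetry allows low-energy QCD to be
written as a theory of a few light mesons. Such a description has a
limited range, and its upper end is called the scale of chiral
symmetry breaking. The usual estimate is $4\pi F$, with
$F\simeq92$~MeV \cite{MG84}. It comes from meson loops, so it grows
like $\sqrt{N_c}$ and says nothing at leading order in $1/N_c$. Yan,
Huang and Wang \cite{YHW} proposed a definition which survives in that
limit: the scale is the energy at which the effective theory of
pseudoscalar and vector mesons loses unitarity because new states are
excited. In the chiral constituent quark model (ChQM) they found
$2m+m_a+m_b$, where $m$ is the constituent mass and $m_{a,b}$ are
current masses. The new states there are unconfined quarks and $m$ is
fitted, so that the agreement with $4\pi F$ is only numerical. In
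large-$N_c$ QCD the new states are heavier mesons. The question is
then whether anything forces them to appear at a scale set by $F$.

Dispersion relations have given a partial answer. Let $M$ be the
vector meson mass, and let $L_2$ be the usual ${\cal O}(p^4)$ coupling
\cite{GL85}. Four-pion positivity gives $16L_2M^2/F^2\leq3.26$
\cite{AR22,FPRS}. The chiral anomaly was first bounded in terms of
couplings to external gauge fields \cite{anom}. Recently Cheung, Jeong,
Ko, Pomarol, Remmen and Sciotti \cite{Cheung} used five- and six-pion
amplitudes to obtain
\begin{equation}\label{R}
R\equiv\frac{N_cM^2}{12\pi^2F^2}\leq\frac{16L_2M^2}{F^2}.
\end{equation}
To our knowledge this is the strongest result on the problem. It bounds
the mass of the vector meson, which belongs to the effective theory.
However, the four-pion constraints admit $16L_2M^2/F^2=4/3$ with all
other resonances arbitrarily heavy \cite{AR22,FPRS}. For $R\leq4/3$
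these results therefore put no limit on the scale of ref.~\cite{YHW}.

In this letter we show that this scale is finite for every $R>0$, and
that it is at most of order $M/R$ up to the square root of a logarithm.
There are three steps. The four-pion amplitude bounds the $\rho\pi\pi$
coupling. Crossing of the five-pion amplitude shows that, if the gap is
large, the anomaly is carried by the $\omega\rho\pi$ coupling.
Finally, a superconvergence relation for $\pi\rho$ scattering forces
that coupling to vanish as the gap grows. The idea that a cubic
coupling can require new states is due to ref.~\cite{CEMZ}, and it was
applied to the gravitational anomaly in ref.~\cite{Dong}. The averaging
of sum rules over momentum transfer follows ref.~\cite{CMRS}.

We take $N_f\geq3$ massless flavors and work at leading order in
$1/N_c$ \cite{largeN}. Amplitudes are sums of single flavor traces, with
${\rm tr}\,T^aT^b=\delta^{ab}$, times ordered amplitudes. We make the
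usual assumptions of this framework.
\begin{enumerate}
\item[(a)] Ordered amplitudes are meromorphic and respect $C$, $P$ and
$T$. Their poles lie in the channels of adjacent legs and factorize on
mesons of positive norm.
\item[(b)] At fixed non-positive momentum transfers, ordered amplitudes
grow more slowly than the first power of the large invariant, so that
the corresponding arcs in dispersion integrals vanish. This expresses
that meson Regge trajectories lie below 1. We use it for four-point
amplitudes with at least two pions and, as in ref.~\cite{Cheung}, for the
five-pion amplitude.
\item[(c)] The soft-pion theorems hold, including the
Wess-Zumino-Witten (WZW) vertex \cite{WZW}.
\end{enumerate}
Let $V$ be the lightest vector multiplet, and let $\Lambda>M$ be any
scale such that $V$ is the only meson with spin $J\geq1$ lighter than
$\Lambda$. Mesons of spin 0 may have any mass. The cutoff of the theory
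of pions and $V$ is such a scale. From now on $M=1$. For a meson $X$ we
write $x=1/m_X^2$ and $j=J(J+1)$. A prime on a sum restricts it to the
mesons with $J\geq1$ other than $V$, for which $x\leq\Lambda^{-2}$.

Unitarity enters through the Adler-Weisberger sum rules. The collinear
transition $X\pi\to Y$ conserves the helicity $\lambda$. Up to a phase,
its ordered amplitude is
$(m_Y^2-m_X^2)\Gamma^{(\lambda)}_{YX}/\sqrt2F$, where
$\Gamma^{(\lambda)}$ is real and symmetric and is defined at equal
masses by continuity. Weinberg \cite{Wein69} showed that, under
(a)--(c), the matrices of these pion couplings close with the flavor
generators into the chiral algebra. The part of this algebra with both
pions on one quark line reads
\begin{equation}\label{AW}
\big(\Gamma^{(\lambda)}\big)^2=1.
\end{equation}
In particular the numbers $\mu_X=(\Gamma^{(0)}_{X\pi})^2$ sum to 1, and
we denote the average with these weights by $\av{\cdots}$. The two
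couplings of $V$ that we need are $\mu_V=g_{\rho\pi\pi}^2F^2$ and
$\Gamma_V\equiv\Gamma^{(1)}_{VV}=Fg_{\omega\rho\pi}/2$. We also use the
polynomials
$\Pi_J(\xi)=P_J'(1-2\xi)/P_J'(1)={}_2F_1(1-J,J+2;2;\xi)$. For
$\xi=\sin^2(\theta/2)\in[0,1]$ they obey
\begin{equation}\label{Pi}
|\Pi_J|\leq1,\qquad \frac{d}{d\xi}P_J(1-2\xi)=-j\Pi_J,\qquad
(d^J_{10})^2=j\xi(1-\xi)\Pi_J^2\leq\frac12,\qquad
d^J_{11}=(1-\xi)\frac{d}{d\xi}(\xi\Pi_J),
\end{equation}
where $d^J_{\lambda\lambda'}(\theta)$ are the rotation matrices.

We begin with four pions. Let $A(s,t)=A(t,s)$ be $2F^2$ times the
ordered amplitude. Its dispersion relation at fixed $t$ is
\begin{equation}\label{A}
A(s,t)=\av{\frac{t}{1-tx}+\frac{sP_J(1+2tx)}{1-sx}}
=s+t+\av{x}(s^2+t^2)+\av{jx}st+\cdots,
\end{equation}
and $\av{jx}=16L_2/F^2$. Two known sum rules follow \cite{AR22,FPRS}:
\begin{equation}\label{null}
\av{1-P_J(1-2\tau x)}=\av{\frac{\tau jx}{1+\tau x}},\hspace{0.6in}
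\av{jx}=4\av{x}_{J\;\rm odd}.
\end{equation}
The first is the term linear in $s$ of $A(s,-\tau)=A(-\tau,s)$. The
second compares eq.~(\ref{A}) with the dispersion relation at $s+t=0$,
which gives $A(s,-s)=2\av{(-1)^Jx}s^2+\cdots$.

To bound $\mu_V$ we use a dispersion relation on the hyperbola
$st=-\tau(s+t)$ with $\tau>0$ \cite{hyp}. On this curve $A$ is a
meromorphic function of $\sigma=s+t=s^2/(s+\tau)$, and
$\sigma\to\infty$ is the Regge limit with momentum transfer $-\tau$.
The pole $s=m_X^2$ lies at $\sigma=m_X^2/(1+\tau x)$, where
$d\sigma/ds=(1+2\tau x)/(1+\tau x)^2$. Writing $A/\sigma$ as the sum of
its poles and setting $\sigma=0$, we get
\begin{equation}\label{hyp}
\av{(1+2\tau x)P_J\Big(\frac{1-\tau x}{1+\tau x}\Big)}
=1-\tau\av{(j-2)x}.
\end{equation}
We integrate this over $\tau>0$ with the weight
\begin{equation}\label{phi}
\varphi(\tau)=\frac{2}{T}\,\frac{2-\tau/T}{(1+\tau/T)^4},\qquad
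T=\frac{\Lambda^2}{2},\qquad
\int_0^\infty\!\varphi\,d\tau=1,\qquad
\int_0^\infty\!\tau\varphi\,d\tau=0.
\end{equation}
The sum and the integral converge absolutely, since $|P_J|\leq1$. The
right side becomes 1. A scalar contributes $\mu_X$, and $V$ contributes
$(3-2K)\mu_V$, where
\begin{equation}\label{K}
K=\int_0^\infty\frac{\varphi\,d\tau}{1+\tau}
=\frac{2T^2(2T+1)\ln T}{(T-1)^4}-\frac{8T^2-3T+1}{(T-1)^3}.
\end{equation}
For any other meson put $\xi=\tau x/(1+\tau x)$ and $c=1/(Tx)-1\geq1$.
Its contribution is
\begin{equation}\label{g}
2(1+c)\mu_X\int_0^1g_1g_2\,P_J(1-2\xi)\,d\xi,\qquad
g_1=\frac1c+\frac{1-1/c}{1+c\xi},\qquad
g_2=\frac{2-(3+c)\xi}{(1+c\xi)^3}.
\end{equation}
Neumann's integral
$\int_0^1P_J(1-2\xi)\,d\xi/(z-1+2\xi)=Q_J(z)>0$, taken at $z=1+2/c$,
shows that $g_1$ has non-negative Legendre coefficients. Its first two
derivatives in $z$, together with Legendre's equation, give
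$\int_0^1g_2P_J\,d\xi=[3jQ_J(z)-2Q_J'(z)]/c^2$. This is positive
because $Q_J$ decreases. A product of Legendre polynomials has
non-negative Legendre coefficients, so the contribution (\ref{g}) is
non-negative. With eq.~(\ref{null}) we obtain
\begin{equation}\label{mu}
\mu_V\leq\frac{1}{3-2K},\hspace{0.6in}
\av{jx}\leq4\mu_V+\frac{4(1-\mu_V)}{\Lambda^2}\leq4.
\end{equation}
As $\Lambda\to\infty$ the bounds tend to the vector-exchange values
$1/3$ and $4/3$ of refs.~\cite{AR22,FPRS}, where finite gaps were
studied numerically.

Next we turn to five pions. By parity the ordered amplitude is, up to a
phase,
\begin{equation}\label{A5}
A_5=\frac{\sqrt2}{F^3}\,\epsilon(p_1,p_2,p_3,p_4)\,
{\cal F}(s_{12},s_{23},s_{34},s_{45},s_{51}),\hspace{0.5in}
{\cal F}(0,0,0,0,0)=R.
\end{equation}
Here $\epsilon$ is the contraction with the Levi-Civita tensor,
$s_{ik}=(p_i+p_k)^2$, and the value at the origin is the WZW vertex. The
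function ${\cal F}$ is invariant under cyclic shifts and under reversal
of its arguments. Since $\epsilon$ grows linearly in a Regge limit,
${\cal F}$ and its residues obey unsubtracted dispersion relations.

Consider the double pole at $s_{12}=m_X^2$, $s_{34}=m_Y^2$, and quantize
spins along $p_5$ (see ref.~\cite{Jeong} for general five-point partial
waves). Let $\theta_1$ and $\theta_4$ be the polar angles of pions 1
and 4 in the rest frames of $X$ and $Y$, and $\phi$ their relative
azimuth. With $\xi_i=\sin^2(\theta_i/2)$,
\begin{equation}\label{kin}
s_{51}=(s_{34}-s_{12})\xi_1,\qquad s_{45}=(s_{12}-s_{34})\xi_4,\qquad
\epsilon=\tfrac18m_Xm_Y(m_Y^2-m_X^2)\sin\theta_1\sin\theta_4\sin\phi.
\end{equation}
Both mesons couple to two pions and so have natural parity. Hence
$\Gamma^{(-\lambda)}_{XY}=-\Gamma^{(\lambda)}_{XY}$, and factorization
gives
\begin{equation}\label{fact}
A_5\to\frac{(m_Y^2-m_X^2)\,\Gamma^{(0)}_{X\pi}\Gamma^{(0)}_{Y\pi}}
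{(\sqrt2F)^3(1-s_{12}x_X)(1-s_{34}x_Y)}
\sum_{\lambda\geq1}2\Gamma^{(\lambda)}_{XY}\,
d^{J_X}_{\lambda0}(\theta_1)\,d^{J_Y}_{\lambda0}(\theta_4)\sin\lambda\phi.
\end{equation}
After division by $\epsilon$, only $\lambda=1$ survives if $\theta_4=0$
or if $X=V$. In both cases
\begin{equation}\label{res}
{\cal F}\to\frac{v_X\Gamma^{(1)}_{XY}v_Y\,
\Pi_{J_X}(\xi_1)\Pi_{J_Y}(\xi_4)}{(1-s_{12}x_X)(1-s_{34}x_Y)},
\hspace{0.6in} v_X=\sqrt{jx}\;\Gamma^{(0)}_{X\pi}.
\end{equation}
The overall sign is a convention for $\Gamma^{(1)}$. We regard $v$ as a
vector in the space of helicity-one mesons, with $\|v\|^2=\av{jx}$. By
eq.~(\ref{AW}), the symmetric form $[f,g]=\sum f_X\Gamma^{(1)}_{XY}g_Y$
obeys $|[f,g]|\leq\|f\|\,\|g\|$.

The condition $\theta_4=0$ means $s_{45}=0$ and $s_{23}=-s_{12}\xi_1$.
Summing the poles in $s_{34}$ at fixed $\xi_1$, we find that the
coefficient of $1/(1-s_{12}x_X)$ in ${\cal F}$ is
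$v_X\Pi_{J_X}(\xi_1)\sum_Y\Gamma^{(1)}_{XY}v_Y/(1-s_{34}x_Y)$. We now sum
the poles in $s_{12}$ with the other invariants fixed. Taking first
$\xi_1=0$, and then $s_{34}=0$ with $\xi_1=\tau x_X$, gives
\begin{equation}\label{reps}
{\cal F}(-\tau,0,-\tau,0,0)=[v_\tau,v_\tau],\hspace{0.6in}
{\cal F}(0,-\tau,0,0,-\tau)=[\Pi v,v].
\end{equation}
Here $v_\tau=v/(1+\tau x)$, and $\Pi$ multiplies each component by
$\Pi_J(\tau x)$. At $\tau=0$ we have $R=[v,v]\leq\|v\|^2$, which
reproduces eq.~(\ref{R}). For $\tau>0$ there is new information,
because the two points in eq.~(\ref{reps}) differ by a cyclic shift.

A second relation comes from the coefficient $B$ of $1/(1-s_{12})$. The
amplitude $V\to3\pi$ has a single Lorentz structure, so $B$ depends only
on $s_{34}$ and $s_{45}$, and by reversal it is symmetric in them.
Eq.~(\ref{res}) gives $B(-\tau,0)=[\rho,v_\tau]$ and
$B(0,-\tau)=[\rho,\Pi_*v]$. Here $\rho$ is the component of $v$ along
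$V$, and $\Pi_*$ multiplies by $\Pi_J(\tau/(m_Y^2-1))$. Both $\Pi$ and
$\Pi_*$ leave $\rho$ unchanged. Thus we have two crossing sum rules,
\begin{equation}\label{cross}
[\Pi v,v]=[v_\tau,v_\tau],\hspace{0.6in}[\rho,\Pi_*v]=[\rho,v_\tau].
\end{equation}

These sum rules express the anomaly through the couplings of $V$. Write
$v=\rho+h$ and $v_\tau=\omega\rho+h_\tau$ with $\omega=1/(1+\tau)$, and
let $\delta=h-h_\tau$ and $a=[\rho,\rho]=2\mu_V\Gamma_V$. Then
eq.~(\ref{cross}) reads
\begin{eqnarray}
{}[\rho,h_\tau]&=&(1-\omega)a+[\rho,\Pi_*h],\nonumber\\
{}[h_\tau,h_\tau]&=&(1-\omega^2)a+(1-2\omega)[\rho,h_\tau]
+[\rho,\delta]+[\Pi h,v].\label{solve}
\end{eqnarray}
Inserting these into
$R=a+2[\rho,h_\tau]+[h_\tau,h_\tau]+[\delta,v+\rho+h_\tau]$, we find
\begin{equation}\label{exact}
R=(5-5\omega+\omega^2)a+(3-2\omega)[\rho,\Pi_*h]+[\Pi h,v]
+[\delta,3\rho+h+h_\tau].
\end{equation}
Choose $\tau=(\Lambda^2-1)/2$. On the components of $h$, the arguments
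$\xi$ of $\Pi$ and $\Pi_*$ then lie between $\tau x$ and $1/2$. By
eq.~(\ref{Pi}), $jx\Pi_J^2\leq x/\xi\leq1/\tau$, so $\|\Pi h\|^2$ and
$\|\Pi_*h\|^2$ are at most $1/\tau$. To bound $\delta$ we separate $V$
in both sum rules (\ref{null}), which gives
\begin{equation}\label{I}
\av{\frac{\tau^2jx^2}{1+\tau x}}'
=2\tau\omega\mu_V+4\tau\av{x}'_{J\;\rm odd}-\av{1-P_J(1-2\tau x)}'
\leq2\mu_V+2(1-\mu_V)=2.
\end{equation}
The sum for $\|\delta\|^2$ has one more factor
$x/(1+\tau x)\leq1/(3\tau)$, so $\|\delta\|^2\leq2/(3\tau)$. Also
$\|\rho\|^2\leq2$, $\|v\|^2\leq4$ and
$\|3\rho+h+h_\tau\|^2\leq5\|\rho\|^2+4\|v\|^2\leq26$. The last three
terms of eq.~(\ref{exact}) therefore add up to at most
$(3\sqrt2+2+\sqrt{52/3})/\sqrt\tau$ in magnitude, and
\begin{equation}\label{VMD}
R\leq10\,\mu_V|\Gamma_V|+\frac{15}{\sqrt{\Lambda^2-1}}.
\end{equation}
For large $\Lambda$, eq.~(\ref{exact}) says that the WZW vertex is the
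sum of the five graphs with two vector propagators. Vector dominance of
this kind was found in a holographic model in ref.~\cite{SS}. Here it
follows from the gap.

It remains to bound $\Gamma_V$. Consider $V(p)\pi(k)\to V(p')\pi(k')$ at
$t=(p-p')^2=-\tau$, in the ordering with the two pions adjacent. Expand
the amplitude in $\varepsilon\cdot\varepsilon'$ and the products of
$\varepsilon\cdot k$ or $\varepsilon\cdot p'$ with
$\varepsilon'\cdot k$ or $\varepsilon'\cdot p$. Let $D(s,t)$ be the
coefficient of $(\varepsilon\cdot k)(\varepsilon'\cdot k)$. There are
two unit polarizations orthogonal to both $p$ and $p'$: the normal $N$
to the scattering plane, and a vector $e$ orthogonal to $N$. The $ee$
and $NN$ amplitudes differ by $(e\cdot k)^2D$, where
$(e\cdot k)^2=[(s-1)^2-s\tau]/(4+\tau)$. Assumption (b) gives $sD\to0$,
so the residues of $D$ in $s$ sum to zero. This is the superconvergence
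relation of de Alfaro, Fubini, Furlan and Rossetti \cite{DFFR}. We use
it on the whole range $0\leq\tau<\tau_1=(\Lambda-1/\Lambda)^2$, in which
the scattering angle is physical at every pole with $m_Y\geq\Lambda$.

Near $s=m_Y^2$ the amplitude is $(s-1)^2W/[2F^2(m_Y^2-s)]$, with
$W=\Gamma^{(\lambda')}_{YV}\Gamma^{(\lambda)}_{YV}
d^J_{\lambda\lambda'}(\theta)$ between helicity states. In the
center-of-mass frame $V$ has energy $E=(s+1)/2\sqrt s$ and momentum
$q=(s-1)/2\sqrt s$, and $\tau=4q^2\xi$. In terms of the longitudinal
and the in-plane transverse polarization,
$e=\cos\psi\,\varepsilon_L\pm\sin\psi\,\varepsilon_\parallel$ for the
initial and the final meson respectively, with
$\tan\psi=E\tan(\theta/2)$. Hence
$(e\cdot k)^2=\frac14(s-1)^2\cos^2\psi$. Up to a common factor, the
residue of $D$ is
\begin{equation}\label{S0}
S_Y=\frac{W_{NN}-W_{ee}}{\cos^2\psi}
=W_{NN}+\tan^2\psi\,(W_{NN}+W_{\parallel\parallel})
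-2\tan\psi\,W_{L\parallel}-W_{LL}.
\end{equation}
Define
\begin{equation}\label{ab}
w=\big(\Gamma^{(1)}_{YV}\big)^2,\qquad
\alpha=E\sqrt{2/j}\;\Gamma^{(1)}_{YV},\qquad
\beta=\Gamma^{(0)}_{YV},\qquad
\pa=\tau\frac{d}{d\tau}=\tan\frac\theta2\,\frac{d}{d\theta}.
\end{equation}
Then $W_{LL}=\beta^2P_J$,
$W_{L\parallel}=-(\alpha\beta/E)\,dP_J/d\theta$ and
$W_{NN}+W_{\parallel\parallel}=2w\,d^J_{11}$. With eq.~(\ref{Pi}) the
residue becomes
\begin{equation}\label{S}
S_Y=W_{NN}-(\alpha\pa-\beta)^2P_J(1-2\xi).
\end{equation}
The term $W_{NN}$ is $w$ times a diagonal element of a rotation, so
$|W_{NN}|\leq w$, and $W_{NN}=w$ at $\tau=0$. For spin 0, including the
pion, $S_Y$ does not depend on $\tau$. For a vector meson $\beta=0$ and
$W_{NN}=w\cos\theta$, so that $S_Y=w(1+\tau/2)$. This does not depend
on $m_Y$, and it holds also for $Y=V$.

Now introduce three functions of $\tau$,
\begin{equation}\label{ECG}
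{\cal E}=\frac12\Gamma_V^2\tau+{\sum_Y}'\alpha^2(1-P_J),\qquad
{\cal C}={\sum_Y}'\alpha\beta(1-P_J),\qquad
{\cal G}={\sum_Y}'\beta^2(1-P_J).
\end{equation}
Eq.~(\ref{AW}) gives $\Gamma_V^2+\sum'w=1$ and $\sum'\beta^2\leq1$.
Since $0\leq1-P_J\leq2$, we have $0\leq{\cal G}\leq2$ and, by the
Schwarz inequality, $|{\cal C}|\leq\sqrt{2{\cal E}}$. The relation
$\sum_Y[S_Y(\tau)-S_Y(0)]=0$ takes the form
\begin{equation}\label{ode}
\pa^2{\cal E}-2\pa{\cal C}+{\cal G}={\sum_Y}'(w-W_{NN})\leq2.
\end{equation}
Termwise differentiation is allowed. Indeed the differentiated terms are
bounded by $2w\tan^2\psi$ and $\sqrt w\,|\beta|\tan\psi$, and
$\tan\psi$ is bounded uniformly in $Y$ on compact subsets of
$[0,\tau_1)$.

Let $\kappa=(\Lambda^2+1)/(\Lambda^2-1)$, which bounds $E/q$. Both
$1-P_J$ and $|\pa P_J|$ are at most $j\xi$, and
$\alpha^2j\xi\leq w\kappa^2\tau/2$. Therefore ${\cal E}$ and
$|\pa{\cal E}|$ are at most $\kappa^2\tau/2$. At
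$\tau_0=\kappa^{-2}<\tau_1$ this gives ${\cal E}\leq1/2$ and
$\pa{\cal E}-2{\cal C}\leq5/2$. Integrating eq.~(\ref{ode}) from
$\tau_0$, we obtain
\begin{equation}\label{ric}
\pa{\cal E}\leq2\sqrt{2{\cal E}}+Z,\hspace{0.5in}
Z(\tau)=2\ln(\kappa^2\tau)+\frac52,\hspace{0.5in}\tau_0\leq\tau<\tau_1.
\end{equation}
It follows that ${\cal E}<Z^2$ on this interval. The inequality holds at
$\tau_0$, and at a first point of equality we would have
$\pa{\cal E}\leq(2\sqrt2+1)Z<4Z=\pa(Z^2)$, which is impossible.
Together with $\pa{\cal E}\leq1/2$ below $\tau_0$, this shows that
\begin{equation}\label{slope}
\pa{\cal E}=\frac12\Gamma_V^2\tau+{\sum_Y}'\alpha^2j\,\xi\,\Pi_J(\xi)
\leq(2\sqrt2+1)Z(\tau_1),\hspace{0.5in}0<\tau<\tau_1.
\end{equation}
The term of $V$ grows linearly in $\tau$, while the total is only
logarithmic. The heavy mesons cannot cancel this growth on average.
Euler's integral and Clausen's formula \cite{DLMF} give, for
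$0\leq z\leq1$,
\begin{equation}\label{clausen}
\frac8\pi\int_0^1\!\sqrt{y(1-y)}\;\Pi_J(yz)\,dy
={}_3F_2\Big(1-J,J+2,\frac32;2,3;z\Big)
=\Big[{}_2F_1\Big(\frac{1-J}2,\frac{J+2}2;2;z\Big)\Big]^2\geq0.
\end{equation}
We put $\tau=y\tau_1$ in eq.~(\ref{slope}) and integrate with the
weight $\sqrt{(1-y)/y}$, whose integral is $\pi/2$. The term of $V$
gives $\pi\Gamma_V^2\tau_1/16$, and every other term is non-negative by
eq.~(\ref{clausen}). Since $8(2\sqrt2+1)<31$, we arrive at
\begin{equation}\label{Gam}
\Gamma_V^2\leq31\,\frac{4\ln(\Lambda+1/\Lambda)+5/2}{(\Lambda-1/\Lambda)^2}.
\end{equation}

We can now combine the three steps. For $\Lambda\geq20$ we may apply
eq.~(\ref{mu}) with $\Lambda$ replaced by 20, which gives $\mu_V<0.35$
and $R<1.41$. For $\Lambda\geq70$, eq.~(\ref{Gam}) gives
$|\Gamma_V|<12\sqrt{\ln\Lambda}/\Lambda$, and the last term of
eq.~(\ref{VMD}) is below $8\sqrt{\ln\Lambda}/\Lambda$. Hence
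$R\leq50\sqrt{\ln\Lambda}/\Lambda$ in this range. The same inequality
holds for $20\leq\Lambda\leq70$, where its right side exceeds 1.41, and
for $2\leq\Lambda\leq20$, where it exceeds 4. Restoring $M$, we conclude
that under assumptions (a)--(c)
\begin{equation}\label{main}
R\leq50\,\frac M\Lambda\sqrt{\ln\frac\Lambda M}\,,\qquad\mbox{that is,}\qquad
M\Lambda\leq600\pi^2\,\frac{F^2}{N_c}\sqrt{\ln\frac\Lambda M}
\hspace{0.5in}(\Lambda\geq2M).
\end{equation}

Eq.~(\ref{main}) is our main result. Since $F^2/N_c$ and $M$ stay finite
as $N_c\to\infty$, it shows that the theory of pions and $V$ always has
a critical scale of order $N_c^0$. In ref.~\cite{YHW} this scale was
supplied by the constituent quark threshold. Here it is required by the
anomaly, and adding scalars cannot remove it. Up to the logarithm, the
geometric mean of $M$ and $\Lambda$ is bounded by a multiple of
$4\pi F/\sqrt{N_c}$. In the limit of a large gap the earlier bound
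$R\leq4/3$ is replaced by $R\to0$.

The sum rules (\ref{cross}) also make eq.~(\ref{R}) strict for any gap,
however small. Suppose $R=\|v\|^2$, so that $\Gamma^{(1)}v=v$. The
derivative of the first sum rule (\ref{null}) is
$v\cdot\Pi v=\|v_\tau\|^2$. Eq.~(\ref{cross}) then gives
$[v_\tau,v_\tau]=\|v_\tau\|^2$, and hence $\Gamma^{(1)}v_\tau=v_\tau$
for all small $\tau$. Expanding in $\tau$, we see that $\Gamma^{(1)}$
fixes every $x^nv$, and therefore their limit $\rho$. The first line of
eq.~(\ref{solve}) now forces $\rho=0$. Thus an isolated vector meson
with $g_{\rho\pi\pi}\neq0$ requires $L_2>N_c/(192\pi^2)$. The ChQM value
used in ref.~\cite{YHW}, $L_2=1/(64\pi^2)$ at $N_c=3$, is exactly the
excluded endpoint.

The numerical bounds are listed in table~\ref{tab}. Lattice simulations
at large $N_c$ give $F/(M\sqrt{N_c})=0.0713(34)$ \cite{lat}, or
$R=1.66(16)$. In this range eq.~(\ref{mu}), combined with
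eq.~(\ref{R}), is the stronger constraint. It gives $\Lambda<8M$ for the
central value and $\Lambda<12M$ for $R=1.50$, but it gives nothing once
$R$ is about two standard deviations lower. Eq.~(\ref{main}) needs no
such input. It is below $4/3$, and hence beyond the reach of four-pion
positivity with eq.~(\ref{R}), for $\Lambda\geq80M$. We have not
optimized its constant. All these limits lie well above the observed
position of the next spinning mesons, near $1.6M$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}\hline
$\Lambda/M$&4&6&8&12&20&100&1000\\ \hline
$\mu_V$, eq.~(\ref{mu})&0.481&0.422&0.394&0.368&0.350&0.335&0.334\\
$R$, eqs.~(\ref{R}) and (\ref{mu})&2.06&1.75&1.61&1.49&1.41&1.34&1.34\\
$R$, eq.~(\ref{main})&--&--&--&--&--&1.08&0.14\\ \hline
\end{tabular}
\caption{\small Upper bounds on $\mu_V=g_{\rho\pi\pi}^2F^2/M^2$ and
$R=N_cM^2/(12\pi^2F^2)$, rounded up. A dash marks a bound larger than 4.}
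\label{tab}
\end{table}

In summary, the scale at which the effective theory of pseudoscalar and
vector mesons fails can be bounded at large $N_c$ without constituent
quarks. Five-pion crossing ties the anomaly to the $\omega\rho\pi$
coupling, and superconvergence makes this coupling at most of order
$(M/F\Lambda)\sqrt{\ln(\Lambda/M)}$. Together they give
eq.~(\ref{main}). The result rests on assumptions (a)--(c) and on the
chiral limit, so it does not address the dependence on current quark
masses found in the ChQM. We have not shown that $\Lambda$ alone is
bounded by a multiple of $F/\sqrt{N_c}$, nor treated a tower of vector
mesons below $\Lambda$.

\begin{thebibliography}{99}
\bibitem{MG84}A. Manohar and H. Georgi, Nucl. Phys. {\bf B234} (1984) 189.
\bibitem{YHW}M.-L. Yan, Y.-B. Huang and X.-J. Wang, {\it The Scale on
Chiral Symmetry Breaking}, hep-ph/0304188.
\bibitem{GL85}J. Gasser and H. Leutwyler, Nucl. Phys. {\bf B250} (1985) 465.
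\bibitem{AR22}J. Albert and L. Rastelli, JHEP {\bf 08} (2022) 151,
arXiv:2203.11950.
\bibitem{FPRS}C. Fernandez, A. Pomarol, F. Riva and F. Sciotti, JHEP
{\bf 06} (2023) 094, arXiv:2211.12488.
\bibitem{anom}J. Albert and L. Rastelli, JHEP {\bf 09} (2024) 039,
arXiv:2307.01246; T. Ma, A. Pomarol and F. Sciotti, JHEP {\bf 11} (2023)
176, arXiv:2307.04729.
\bibitem{Cheung}C. Cheung, J. Jeong, P. Ko, A. Pomarol, G. N. Remmen and
F. Sciotti, {\it Multipositivity Constrains the Chiral Lagrangian},
arXiv:2605.21582, eq.~(24).
\bibitem{CEMZ}X. O. Camanho, J. D. Edelstein, J. Maldacena and
A. Zhiboedov, JHEP {\bf 02} (2016) 020.
\bibitem{Dong}Z.-Y. Dong, T. Ma, A. Pomarol and F. Sciotti, JHEP {\bf 05}
(2025) 114.
\bibitem{CMRS}S. Caron-Huot, D. Maz\'a\v{c}, L. Rastelli and
D. Simmons-Duffin, JHEP {\bf 07} (2021) 110.
\bibitem{largeN}G. 't Hooft, Nucl. Phys. {\bf B72} (1974) 461; E. Witten,
Nucl. Phys. {\bf B160} (1979) 57.
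\bibitem{WZW}J. Wess and B. Zumino, Phys. Lett. {\bf B37} (1971) 95;
E. Witten, Nucl. Phys. {\bf B223} (1983) 422.
\bibitem{Wein69}S. Weinberg, Phys. Rev. {\bf 177} (1969) 2604.
\bibitem{hyp}For dispersion relations of this type see G. E. Hite and
F. Steiner, Nuovo Cim. {\bf A18} (1973) 237; A. Sinha and A. Zahed,
Phys. Rev. Lett. {\bf 126} (2021) 181601.
\bibitem{Jeong}J. Jeong, {\it Partial Waves for Multipositivity},
arXiv:2608.02719.
\bibitem{SS}T. Sakai and S. Sugimoto, Prog. Theor. Phys. {\bf 114} (2005)
1083.
\bibitem{DFFR}V. de Alfaro, S. Fubini, G. Furlan and C. Rossetti, Phys.
Lett. {\bf 21} (1966) 576; see also F. J. Gilman and H. Harari, Phys.
Rev. {\bf 165} (1968) 1803.
\bibitem{DLMF}{\it NIST Handbook of Mathematical Functions}, ed.
F. W. J. Olver {\it et al.}, Cambridge Univ. Press (2010),
eqs.~(16.5.2) and (16.12.2).
\bibitem{lat}C. Bonanno, M. Garc\'{\i}a P\'erez, A. Gonz\'alez-Arroyo,
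K.-I. Ishikawa and M. Okawa, arXiv:2508.05446; the ratio is as quoted by
J. Albert, D. Kosva and L. Rastelli, arXiv:2606.19420.
\end{thebibliography}
\end{document}
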